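\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gothb}{\mathfrak{b}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\gotht}{\mathfrak{t}}
\newcommand{\del}{\partial}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
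\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{A cyclic vector theorem for semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We extend the cyclic vector theorem to connections with values in a split
semisimple Lie algebra, over any field of characteristic zero with a nonzero
derivation. After a field extension of bounded degree, every such connection
is gauge equivalent to one in the Slodowy slice of the shortest distinguished
nilpotent orbit. No other distinguished orbit has this property. We deduce
that oper structures exist over all algebraically closed differential fields
exactly when every simple factor has type $A$, $B_2$ or $B_3$, and over all
differential fields exactly when every simple factor has type $A$.
\end{abstract}

\section*{Introduction}

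In this paper, we determine what becomes of the cyclic vector theorem when
$\GL_n$ is replaced by a semisimple group $G$. The classical theorem puts
every system of linear differential equations into companion form, over any
field of characteristic zero with a nonzero derivation. The customary analogue
of companion form for $G$ is an \emph{oper}, a normal form attached to the
regular nilpotent orbit. We show that over a general differential field, one
must instead use the distinguished nilpotent orbit whose Dynkin characteristic
is shortest. In type $A$ the two orbits coincide. In type $E_8$ the correct
orbit is $E_8(a_7)$, and the normal form has $40$ coefficients.

The proof assigns a length to each filtration which a connection shifts by at
most one step. Strict convexity of the length forces a longest filtration to
come from a distinguished nilpotent element. To find out which one, we bound
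the length for an explicit family of test connections. Each of these admits a
valuation, compatible with a rescaled derivation, modulo which it reproduces
itself. Reducing a filtration modulo this valuation lowers the number of
derivatives needed to write it down. After finitely many steps the filtration
is constant, and the bound becomes an inequality about representations
of $\SL_2$.

For the cyclic vector theorem itself, see \cite[Lemme~II.1.3]{deligne} or
\cite{katz}. Opers go back to Drinfeld-Sokolov \cite{drinfeld-sokolov} and
Beilinson-Drinfeld \cite{beilinson-drinfeld}; their analogues for other
nilpotent orbits are studied on Riemann surfaces by Collier-Sanders
\cite{collier-sanders}. The problem of whether every $G$-connection has an
oper structure has been treated over special fields. Frenkel-Zhu
\cite{frenkel-zhu} solved it affirmatively over $\CC((t))$. Arinkin
\cite{arinkin} did the same for irreducible connections over function fields
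of curves with algebraically closed constants, and obtained possibly
degenerate opers for all connections there; see also \cite{bks} for classical
groups. In differential Galois theory, Robertz-Seiss \cite{robertz-seiss}
bring the generic connection of classical type into oper form over a suitable
differential field extension. To our knowledge, the problem over an arbitrary
differential field was open outside type $A$.

We solve it both for algebraically closed fields (Theorem~\ref{T:closed})
and for arbitrary fields (Theorem~\ref{T:rational}). The answer is negative
for most groups, and Theorem~\ref{T:main} supplies the normal form that does
hold for every $G$. Two parts of the method have precedents.
Optimizing a norm over cocharacters is the method of Kempf
\cite{kempf}, and improving the leading term of a connection by changing
a filtration occurs in the work of Babbitt-Varadarajan \cite{bv} and Simpson
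\cite{simpson}. Our descent is akin to the repeated rescaling of derivations
in asymptotic differential algebra \cite{adh}.

Our counterexamples live over fields of infinite transcendence degree.
We do not determine what happens in finite transcendence degree at least two;
this and some other questions are collected at the end of the paper.

\section{Connections and nilpotent orbits}

We begin by fixing notation, and by reducing the existence of a normal form
to the case of a single connection.

\subsection{Gauge transformations}

\begin{hypothesis}
Throughout the paper, $G$ is a nontrivial split connected semisimple group
over $\QQ$, with split maximal torus $T$ and Borel subgroup $B \supset T$.
Their Lie algebras are $\gothg, \gotht, \gothb$. The Killing form
$(\cdot,\cdot)$ is positive definite on $\gotht_\RR = \gotht \otimes \RR$;
write $|\cdot|$ for the resulting norm.
\end{hypothesis}

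\begin{convention}
A \emph{differential field} is a field of characteristic zero with a
\emph{nonzero} derivation $\del$, also written $y \mapsto y'$. The derivation
extends uniquely to any algebraic extension.
\end{convention}

\begin{defn}
A \emph{connection} over a differential field $K$ is an element
$A \in \gothg(K)$, thought of as the operator $\nabla = \del + A$.
The group $G(K)$ acts on connections by \emph{gauge transformations}
\[
g * A = g *_\del A = \Ad(g) A - \del(g) g^{-1},
\]
and two connections in the same orbit are \emph{equivalent over $K$}.
\end{defn}

\begin{remark} \label{R:gauge}
For $c \in K^\times$, we have $g *_{c\del} (cA) = c\,(g *_\del A)$.
Also, let $P$ be a parabolic subgroup and $H$ a $P$-stable subspace of
$\gothg$ containing the Lie algebra of $P$, both defined over the constants.
Then $H(K)$ is stable under gauge transformations by $P(K)$.
\end{remark}

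\begin{defn}
For each simple root $\alpha$, fix a root vector $f_\alpha$ for $-\alpha$.
An \emph{oper} is a connection of the form $\sum_\alpha u_\alpha f_\alpha + b$
with $b \in \gothb(K)$ and all $u_\alpha \in K^\times$. If we allow the
$u_\alpha$ to vanish, we speak of a \emph{possibly degenerate oper}.
\end{defn}

\begin{notation}
For $\lambda \in \gotht_\RR$ and $c \in \RR$, let $\gothg_\lambda^c$ be the
sum of the weight spaces of $T$ in $\gothg$ whose weights take the value $c$
on $\lambda$; thus $\gotht \subseteq \gothg_\lambda^0$. Define
$\gothg_\lambda^{\geq c}$ and $\gothg_\lambda^{>c}$ similarly. These
subspaces are defined over $\QQ$, even if $\lambda$ is not.
\end{notation}

\subsection{Slodowy slices}

\begin{defn}
A \emph{triple} is a triple $(e,h,f)$ of elements of $\gothg$, over some field
of characteristic zero, with $[h,e] = 2e$, $[h,f] = -2f$ and $[e,f] = h$.
It integrates to a homomorphism $\SL_2 \to G$; we write $\tau \mapsto \tau^h$
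for the cocharacter with derivative $h$. A triple is \emph{standard} if it is
defined over $\QQ$ and $h \in \gotht$. It is \emph{distinguished} if its
centralizer in $\gothg$ is zero.
\end{defn}

\begin{remark} \label{R:triples}
We use the following facts over an algebraically closed field of
characteristic zero \cite[Chapter~3]{cm}.
\begin{enumerate}
\item[(a)] Every nilpotent $f$ belongs to a triple. More precisely, if
$[h,f] = -2f$ and $h \in [f,\gothg]$, then there is a unique $e$ for which
$(e,h,f)$ is a triple.
\item[(b)] Two triples are conjugate if and only if their elements $f$ are
conjugate, if and only if their elements $h$ are conjugate.
\item[(c)] The centralizer of a triple in $G$ has reductive identity
component.
\item[(d)] Every triple is conjugate to a standard one.
\end{enumerate}
For (d), conjugate the cocharacter $\tau^h$ into $T$. The orbit of $f$ under
the centralizer of $h$ is then open in $\gothg_h^{-2}$, so it has a rational
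point; the corresponding $e$ is rational by uniqueness.
\end{remark}

\begin{defn}
For each nilpotent orbit $\calO$, fix a standard triple $(e,h,f)$ with
$f \in \calO$. The \emph{length} of $\calO$ is $|\calO| = |h|$, and $\calO$
is \emph{distinguished} if the triple is. The \emph{Slodowy slice} of $\calO$
is the affine subspace
\[
S_\calO = f + \ker(\ad e) \subseteq \gothg_{h/2}^{\geq -1}.
\]
The regular orbit is distinguished. For it we take $f = \sum_\alpha f_\alpha$,
so that $\alpha(h) = 2$ for all simple $\alpha$ and the slice consists
of opers.
\end{defn}

The following is the usual Drinfeld-Sokolov gauge fixing
\cite{drinfeld-sokolov}.
\begin{lemma} \label{L:slice}
Let $(e,h,f)$ be the standard triple of $\calO$. Over any differential field
$K$, every connection in $f + \gothg_h^{>-2}(K)$ is equivalent to an element
of $S_\calO(K)$.
\end{lemma}
\begin{proof}
For each integer $j \geq -1$, we have
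$\gothg_h^j = [f, \gothg_h^{j+2}] \oplus (\gothg_h^j \cap \ker(\ad e))$.
For $Y \in \gothg_h^{j+2}(K)$, the gauge transformation by $\exp(Y)$ adds
$[Y,f]$ to the component of degree $j$, and does not change the components of
lower degree. We may thus move the components of degree $j = -1,0,1,\dots$
into $\ker(\ad e)$ one at a time.
\end{proof}

\subsection{The generic connection}

\begin{defn}
Put $N = \dim \gothg$ and fix a basis of $\gothg$. Let
$R = \QQ\{a_1,\dots,a_N\}$ be the ring of differential polynomials in $N$
variables, let $E$ be its fraction field, and let $\overline{E}$ be an
algebraic closure. The \emph{generic connection} is the element
$a \in \gothg(E)$ with coordinates $a_1,\dots,a_N$.
\end{defn}

\begin{lemma} \label{L:dense}
Let $A$ be a connection over a differential field $K$, and let $\Phi \in R$ be
nonzero. Then $\Phi(u * A) \neq 0$ for some $u \in G(K)$.
\end{lemma}
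\begin{proof}
The big cell of $G$ is isomorphic over $\QQ$ to the complement of a
hypersurface $Q(z) = 0$ in affine $N$-space. If $u$ has coordinates $z$, then
$\del(u) u^{-1} = M(z) z'$ for some $M \in \GL_N(\QQ[z,1/Q])$, because the
Maurer-Cartan form trivializes the tangent bundle. Regard $z$ as a tuple of
differential indeterminates over $K$. The $j$-th derivative of $u * A$ is
$-M(z) z^{(j+1)}$ plus a function of $z, \dots, z^{(j)}$. Hence the
coordinates of $u * A$ and their derivatives are algebraically independent
over $K$. It follows that $\Phi(u*A) = \Phi_1(z)/Q(z)^m$ for some nonzero
$\Phi_1 \in K\{z\}$ and some $m \geq 0$.

Over a field of characteristic zero containing a nonconstant, a nonzero
differential polynomial does not vanish identically \cite[Chapter~II]{ritt}.
Apply this to $\Phi_1 Q$.
\end{proof}

\begin{prop} \label{P:generic}
Let $S$ be an affine subspace of $\gothg$ defined over $\QQ$. Suppose that the
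generic connection is equivalent over $\overline{E}$ to an element of
$S(\overline{E})$. Then there is an integer $d$ such that every connection
over every differential field $K$ is equivalent, over an extension of $K$ of
degree at most $d$, to an element of $S$.
\end{prop}
\begin{proof}
Choose $g \in G(\overline{E})$ with $g * a \in S(\overline{E})$. It is defined
over a finite extension $E(\theta)$; let $m$ be the minimal polynomial of
$\theta$ and $d$ its degree. Choose a nonzero $\Phi \in R$ such that $m$ has
coefficients in $R[1/\Phi]$, its discriminant is a unit there, and
$g \in G(R_1)$ for $R_1 = R[1/\Phi][\theta]$. Then $R_1$ is finite \'etale
over $R[1/\Phi]$, and so is stable under $\del$.

Let $A$ be a connection over $K$. By Lemma~\ref{L:dense}, we may assume
$\Phi(A) \neq 0$. Extend the differential homomorphism $R[1/\Phi] \to K$
given by $a \mapsto A$ to a ring homomorphism $\varphi: R_1 \to K_1$, where
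$K_1$ is obtained by adjoining a root of the image of $m$. Since $R_1$ is
\'etale over $R[1/\Phi]$, the map $\varphi$ commutes with $\del$. Thus
$\varphi(g) * A \in S(K_1)$, and $[K_1:K] \leq d$.
\end{proof}

\section{Lengths of filtrations}

In this section, we study the filtrations that a given connection shifts by at
most one step. We first describe a longest one, and then bound the length in
a family of examples.

\subsection{The longest filtration}

\begin{hypothesis}
In this subsection, $A$ is a connection over an algebraically closed
differential field $K$.
\end{hypothesis}

\begin{defn}
We say $\lambda \in \gotht_\RR$ is \emph{admissible} for $A$ if $A$ is
equivalent to an element of $\gothg_\lambda^{\geq -1}(K)$. Let $\Lambda(A)$
be the set of admissible $\lambda$. The \emph{support} of an element of
$\gothg(K)$ is the set of roots for which it has a nonzero component.
\end{defn}

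\begin{remark} \label{R:closed}
The set $\Lambda(A)$ is the union of the sets
\[
\{\lambda: \alpha(\lambda) \geq -1 \mbox{ for all } \alpha \in \Psi\},
\]
where $\Psi$ runs over the supports of the connections equivalent to $A$.
There are only finitely many such $\Psi$, so $\Lambda(A)$ is closed. It
contains $0$ and is stable under the Weyl group.
\end{remark}

\begin{prop} \label{P:longest}
Suppose that $\Lambda(A)$ is bounded. Then $A$ is equivalent to an element of
$S_\calO(K)$ for some distinguished orbit $\calO$.
\end{prop}
\begin{proof}
By Remark~\ref{R:closed}, we may choose $\lambda \in \Lambda(A)$ of maximal
norm. Replace $A$ by an equivalent connection in
$\gothg_\lambda^{\geq -1}(K)$, and let $f$ be its component in
$\gothg_\lambda^{-1}(K)$. Let $L \supseteq T$ be the Levi subgroup with Lie
algebra $\gothg_\lambda^0$. A gauge transformation by $\ell \in L(K)$
preserves $\gothg_\lambda^{\geq -1}(K)$ and replaces $f$ by $\Ad(\ell) f$,
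because $\del(\ell)\ell^{-1}$ has degree $0$. We are therefore free to
conjugate $f$ by $L(K)$.

We claim that, after any such conjugation,
\begin{equation} \label{eq:span}
\mbox{no nonzero $\mu \in \gotht_\RR$ is killed by all roots in the support
of $f$.}
\end{equation}
Indeed, every other root in the support of $A$ takes a value greater than $-1$
on $\lambda$. Given such a $\mu$, both $\lambda + \epsilon \mu$ and
$\lambda - \epsilon \mu$ would thus be admissible for small $\epsilon > 0$.
One of them is longer than $\lambda$, a contradiction.

In particular, $f \neq 0$. Being homogeneous of nonzero degree, $f$ is
nilpotent, so it lies in a triple $(e_1,h_1,f)$. Let $h$ be the component of
$h_1$ in $\gothg_\lambda^0(K)$. Taking homogeneous components in the relations
gives $[h,f] = -2f$ and $h \in [f, \gothg(K)]$. By Remark~\ref{R:triples}(a),
we obtain a triple $(e,h,f)$. Its cocharacter $\tau^h$ takes values in $L$,
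so after conjugating by $L(K)$ we may assume it takes values in $T$. Each root
$\alpha$ in the support of $f$ now satisfies $\alpha(h) = -2$ and
$\alpha(\lambda) = -1$. By \eqref{eq:span}, $h = 2\lambda$. In particular,
$L$ is the centralizer of $h$ in $G$.

Suppose the triple is not distinguished. By Remark~\ref{R:triples}(c), its
centralizer, which lies in $L$, has a nontrivial cocharacter. Conjugating this
cocharacter into $T$ by an element of $L(K)$ contradicts \eqref{eq:span}.
So the orbit $\calO$ of $f$ is distinguished.

Let $(e_0,h_0,f_0)$ be the standard triple of $\calO$. The elements
$h, h_0 \in \gotht$ are conjugate under $G(K)$, hence under the Weyl group.
After a constant gauge transformation, we may thus assume $h = h_0$. An element
of $G(K)$ conjugating one triple to the other then lies in $L(K)$, so we may
also assume $f = f_0$. Now $A \in f_0 + \gothg_{h_0}^{>-2}(K)$, and
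Lemma~\ref{L:slice} applies.
\end{proof}

\subsection{Descent for the test connections}

\begin{notation}
For the rest of this section, let $K$ be an algebraic closure of
$\CC\langle x \rangle = \CC(x, x', x'', \dots)$, where $x$ is a differential
indeterminate. For $r \geq 0$, let $K_r$ be the algebraic closure of
$\CC(x, \dots, x^{(r-1)})$ in $K$. Thus $K_0 = \CC$ and $K = \bigcup_r K_r$.
\end{notation}

\begin{defn}
The \emph{test connection} of a triple $(e,h,f)$ in $\gothg(\CC)$ is
\[
A = f - e + x h \in \gothg(K).
\]
\end{defn}

\begin{defn}
Let $F = \bigcup_m K((\tau^{1/m}))$ be the field of Puiseux series over $K$,
and let $F_r \subset F$ be the field of Puiseux series over $K_r$. These fields
are algebraically closed. Equip $F$ with the derivation
\[
\delta \Big( \sum_s c_s \tau^s \Big) = \sum_s (c_s' + s x c_s) \tau^s.
\]
It preserves the $\tau$-adic valuation ring $\gotho$ of $F$, and the reduction
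map $\gotho \to K$ intertwines $\delta$ with $\del$.
\end{defn}

\begin{lemma} \label{L:embed}
There is an embedding of differential fields
$\iota: (K, \del) \to (F, \tau^2 \delta)$ over $\CC$ with
$\iota(x) = 1 - \tau^4/2$ and $\iota(K_{r+1}) \subseteq F_r$ for all
$r \geq 0$.
\end{lemma}
\begin{proof}
By induction on $j \geq 1$,
\[
(\tau^2 \delta)^j (1 - \tau^4/2) = -2 \tau^{4+2j} (x^{(j-1)} + p_j),
\]
where $p_j$ is a polynomial in $x, \dots, x^{(j-2)}$ and $p_1 = 0$. Hence
$1 - \tau^4/2$ and its derivatives are algebraically independent over $\CC$.
This defines $\iota$ on $\CC\langle x \rangle$, and shows that
$\iota(x), \dots, \iota(x^{(r)}) \in F_r$. Extend $\iota$ to a field embedding
of $K$. It respects the derivations because $K$ is algebraic over
$\CC\langle x \rangle$. It carries $K_{r+1}$ into $F_r$ because $F_r$ is
algebraically closed.
\end{proof}

The next identity says that a test connection reproduces itself
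modulo $\tau$.
\begin{lemma} \label{L:self}
Let $A$ be the test connection of $(e,h,f)$, and put
$w = \tau^{-h} \exp(-e) \in G(F_0)$. Then
\[
w *_\delta (\tau^{-2} \iota(A)) = A - \frac{\tau^2}{2} h.
\]
\end{lemma}
\begin{proof}
The automorphism $\Ad(\exp(-e))$ fixes $e$, sends $h$ to $h + 2e$, and sends
$f$ to $f - h - e$. Therefore
\[
\exp(-e) *_\delta (\tau^{-2} \iota(A))
= \tau^{-2} f - \frac{\tau^2}{2} h - \tau^2 e.
\]
Now $\Ad(\tau^{-h})$ multiplies $f$ by $\tau^2$ and $e$ by $\tau^{-2}$.
Since $\delta(\tau)/\tau = x$, the derivative term in the gauge transformation
by $\tau^{-h}$ contributes $xh$.
\end{proof}

\begin{prop} \label{P:descent}
Let $P$ be a parabolic subgroup of $G$ over $\CC$, with Lie algebra $\gothp$,
and let $H \supseteq \gothp$ be a $P$-stable subspace of $\gothg(\CC)$. Suppose
that the test connection $A$ of $(e,h,f)$ is equivalent over $K$ to an element
of $H(K)$. Then after conjugating the triple by an element of $G(\CC)$, we have
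\[
e \in \gothp, \qquad h \in \gothp, \qquad f \in H.
\]
\end{prop}
\begin{proof}
Call $g \in G(K)$ a \emph{solution} if $g * A \in H(K)$. We first construct,
from a solution $g \in G(K_{r+1})$, a solution $g^\flat \in G(K_r)$.

Put $A_\tau = A - \tau^2 h/2 \in \gothg(\gotho)$. Applying $\iota$ to the
relation $g * A \in H(K)$, and using Remark~\ref{R:gauge} and
Lemma~\ref{L:self}, we get
\[
(\iota(g) w^{-1}) *_\delta A_\tau \in H(F).
\]
Here $\iota(g) w^{-1} \in G(F_r)$ by Lemma~\ref{L:embed}. The variety
$P \backslash G$ is projective, and $G \to P \backslash G$ has sections locally
for the Zariski topology. We may therefore write
\[
\iota(g) w^{-1} = p g_1, \qquad p \in P(F_r), \quad
g_1 \in G(\gotho \cap F_r).
\]
By Remark~\ref{R:gauge}, $g_1 *_\delta A_\tau \in H(F)$. This connection also
lies in $\gothg(\gotho)$, since $\delta$ preserves $\gotho$. Let
$g^\flat \in G(K_r)$ be the reduction of $g_1$. Reducing the connection gives
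$g^\flat * A \in H(K)$, as desired.

Any solution lies in some $G(K_r)$, so by iteration we obtain a solution
$g \in G(\CC)$. Since $K_0 \subset K_1$, we may go on applying the construction
with $r=0$. On constant solutions, it acts by
\begin{equation} \label{eq:limit}
P g^\flat = \lim_{\tau \to 0} P g \exp(e) \tau^h
\qquad \mbox{in } (P \backslash G)(\CC).
\end{equation}
The limit of an orbit of the one-parameter group $\tau^h$ is fixed by that
group. After one step, we may thus assume that $Pg$ is fixed by $\tau^h$. Then
\[
P g \exp(e) \tau^h = P g\, \tau^{-h} \exp(e) \tau^h = P g \exp(\tau^{-2} e).
\]
So the next limit \eqref{eq:limit} is also the limit at infinity of an orbit
of $\exp(\CC e)$, and is fixed by both groups. We have now found a constant
solution $g$ with $\Ad(g) e, \Ad(g) h \in \gothp$. Since
$\Ad(g)(f - e + xh) \in H(K)$ and $\gothp \subseteq H$, we also have
$\Ad(g) f \in H$.
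\end{proof}

\subsection{The length bound}

\begin{prop} \label{P:bound}
Let $A$ be the test connection of the standard triple $(e,h,f)$ of a
distinguished orbit $\calO$. Then every $\lambda \in \Lambda(A)$ satisfies
$2|\lambda| \leq |\calO|$. If equality holds, then $2\lambda$ is conjugate to
$h$ under $G(\CC)$.
\end{prop}
\begin{proof}
Let $P$ be the parabolic subgroup with Lie algebra $\gothg_\lambda^{\geq 0}$.
By Proposition~\ref{P:descent} with $H = \gothg_\lambda^{\geq -1}$, we may
conjugate the triple by $G(\CC)$ so that
\begin{equation} \label{eq:position}
e, h \in \gothg_\lambda^{\geq 0}(\CC), \qquad
f \in \gothg_\lambda^{\geq -1}(\CC).
\end{equation}

Let $U$ be a maximal compact subgroup of $G(\CC)$ whose Lie algebra contains
$i \gotht_\RR$. Let $X \mapsto X^\dagger$ be the conjugate-linear involution of
$\gothg(\CC)$ which is $-1$ on the Lie algebra of $U$. The Hermitian form
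$(X, Y^\dagger)$ is positive definite, its norm extends $|\cdot|$, and
$\ad(X^\dagger)$ is adjoint to $\ad(X)$. Moreover, $\dagger$ fixes $\lambda$
and interchanges $\gothg_\lambda^c(\CC)$ with $\gothg_\lambda^{-c}(\CC)$.

The image of $\SU(2)$ under the homomorphism attached to the triple lies in a
conjugate of $U$. Since $G(\CC) = P(\CC) U$, we can move this image into $U$ by
an element of $P(\CC)$, which preserves \eqref{eq:position}. We then have
$h^\dagger = h$ and $e^\dagger = f$; in particular,
$|h|^2 = (h,h) = |\calO|^2$. Applying $\dagger$ to \eqref{eq:position}, we find
that $[h,\lambda] = 0$ and
\[
f = \sum_{0 \leq c \leq 1} f_c, \qquad f_c \in \gothg_\lambda^{-c}(\CC).
\]
The $f_c$ are pairwise orthogonal, so
\begin{equation} \label{eq:upper}
|[f,\lambda]|^2 = \sum_c c^2 |f_c|^2 \leq \sum_c c\, |f_c|^2
= (e, [f,\lambda]) = (h, \lambda).
\end{equation}

On the other hand, $\lambda$ has weight $0$ for $\ad h$. On the zero weight
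space of the irreducible representation of $\SL_2$ of dimension $2l+1$, the
operator $ef$ acts by $l(l+1)$. As the triple is distinguished, the value $l=0$
does not occur in $\gothg(\CC)$. The self-adjoint operator $\ad(e) \ad(f)$ thus
has all eigenvalues at least $2$ on $\ker(\ad h)$, whence
$|[f,\lambda]|^2 \geq 2 |\lambda|^2$. Together with \eqref{eq:upper}, this
gives
\[
2 |\lambda|^2 \leq (h,\lambda) \leq |h|\,|\lambda|.
\]
Hence $2|\lambda| \leq |h|$. If equality holds, then it holds in the
Cauchy-Schwarz inequality, and so $2\lambda = h$.
\end{proof}

\section{Normal forms}

We now combine the results of the previous section to prove the main theorem,
and then apply it to opers.

\subsection{The cyclic vector theorem}

\begin{theorem} \label{T:main}
Among the distinguished nilpotent orbits of $\gothg$, there is a unique orbit
$\calO_G$ of minimal length. It has the following properties.
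\begin{enumerate}
\item[(a)] There is an integer $d$, depending only on $G$, such that every
connection over every differential field $K$ is equivalent, over an extension
of $K$ of degree at most $d$, to an element of $S_{\calO_G}$.
\item[(b)] Let $\calO \neq \calO_G$ be a nilpotent orbit with
$|\calO| \geq |\calO_G|$, for instance any other distinguished orbit, and let
$(e,h,f)$ be its standard triple. Over the algebraic closure of
$\CC\langle x \rangle$, the test connection of $\calO_G$ is not equivalent to
any element of $\gothg_{h/2}^{\geq -1}$. In particular, it is not equivalent to
any element of $S_\calO$.
\end{enumerate}
\end{theorem}
\begin{proof}
View the generic connection $a$ over $\overline{E}$. By
Proposition~\ref{P:generic} with $S = \gothg_\lambda^{\geq -1}$, every
$\lambda \in \Lambda(a)$ is admissible for every test connection. Applying
Proposition~\ref{P:bound} to the regular orbit, we see that $\Lambda(a)$ is
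bounded. By Proposition~\ref{P:longest}, $a$ is equivalent to an element of
$S_{\calO_0}(\overline{E})$ for some distinguished orbit $\calO_0$. If
$(e_0,h_0,f_0)$ is the standard triple of $\calO_0$, it follows that
$h_0/2 \in \Lambda(a)$.

Now let $\calO_1$ be any distinguished orbit. Since $h_0/2$ is admissible for
its test connection, Proposition~\ref{P:bound} gives
$|\calO_0| \leq |\calO_1|$. By the same proposition and
Remark~\ref{R:triples}(b), equality forces $\calO_0 = \calO_1$. So
$\calO_G = \calO_0$ is the unique shortest distinguished orbit.

Part (a) follows from Proposition~\ref{P:generic} with $S = S_{\calO_G}$.
For (b), suppose that $h/2$ is admissible for the test connection of $\calO_G$.
Then equality holds in Proposition~\ref{P:bound}, so $h$ is conjugate to $h_0$.
This gives $\calO = \calO_G$, a contradiction.
\end{proof}

\begin{example} \label{ex:orbits}
The proof did not use the classification of nilpotent orbits, but the
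classification \cite[Chapter~8]{cm} identifies $\calO_G$. It suffices to treat
simple types. In type $A$, only the regular orbit is distinguished. For
$\Sp_m$ (resp.\ $\SO_m$), the distinguished orbits correspond to the partitions
of $m$ into distinct even (resp.\ odd) parts $m_i$. The squared length is
proportional to $\sum_i (m_i^3 - m_i)$, so $\calO_G$ is given by the partition
of this kind which minimizes $\sum_i m_i^3$. In the exceptional types, the
squared length is proportional to the Dynkin index, and the tables of
\cite{dynkin} give the following.
\[
\begin{array}{c|ccccc}
G & G_2 & F_4 & E_6 & E_7 & E_8 \\ \hline
\calO_G & G_2(a_1) & F_4(a_3) & E_6(a_3) & E_7(a_5) & E_8(a_7) \\
\dim S_{\calO_G} & 4 & 12 & 12 & 21 & 40
\end{array}
\]
\end{example}

\subsection{Opers over algebraically closed fields}

\begin{theorem} \label{T:closed}
The following conditions on $G$ are equivalent.
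\begin{enumerate}
\item[(a)] Over every algebraically closed differential field, every connection
is equivalent to an oper.
\item[(b)] Over every algebraically closed differential field, every connection
is equivalent to a possibly degenerate oper.
\item[(c)] The regular orbit is the only distinguished nilpotent orbit.
\item[(d)] Every simple factor of $\gothg$ has type $A_n$, $B_2 = C_2$
or $B_3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b), and (c) implies (a) by Theorem~\ref{T:main}(a).

Let $(e,h,f)$ be the standard triple of the regular orbit. The possibly
degenerate opers are the elements of $\gothg_{h/2}^{\geq -1}$. If (b) holds,
then Theorem~\ref{T:main}(b) shows that $\calO_G$ is regular. But the regular
orbit is strictly longer than every other nilpotent orbit. Indeed, the labels
of a weighted Dynkin diagram lie in $\{0,1,2\}$, they all equal $2$ only for
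the regular orbit \cite[Chapter~3]{cm}, and the fundamental coweights have
nonnegative inner products. So (b) implies (c).

Finally, (c) may be checked on simple factors, using Example~\ref{ex:orbits}.
It holds in type $A$. It holds in types $B_2$ and $B_3$, since $5$ and $7$ have
no nontrivial partitions into distinct odd parts. Nonregular distinguished
orbits are given by the partitions $(2n-3,3,1)$ in type $B_n$ for $n \geq 4$,
$(2n-2,2)$ in type $C_n$ for $n \geq 3$, and $(2n-3,3)$ in type $D_n$ for
$n \geq 4$. In each exceptional type, the subregular orbit is distinguished.
Thus (c) is equivalent to (d).
\end{proof}

\begin{remark}
When these conditions fail, Proposition~\ref{P:generic} shows that the generic
connection is not equivalent to an oper over any algebraic extension. The same
holds after extending its field of constants, because the constants occurring
in a gauge transformation can be specialized. Outside types $A$, $B_2$ and
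$B_3$, the field extension in \cite{robertz-seiss} therefore cannot be replaced
by an algebraic one.
\end{remark}

The following example shows how far a connection can be from having an oper
structure.
\begin{example}
Take $G = \Sp_{2n}$ with $2n = k(k+1)$ and $k \geq 2$. Then $\calO_G$
corresponds to the partition $(2k, 2k-2, \dots, 2)$: any other partition into
distinct even parts replaces some of these parts by larger ones with the same
sum, which increases the sum of the cubes. For a connection $\nabla$ on the
standard representation, over an algebraically closed differential field,
consider vectors $v$ such that
\[
v, \nabla v, \dots, \nabla^{m-1} v
\]
span an isotropic subspace of dimension $m$. An oper structure would provide
one with $m = n$. We claim that the largest $m$ which can always be attained
is $k$.

By Theorem~\ref{T:main}(a), we may assume $\nabla = \del + A$ with
$A \in S_{\calO_G}$. Let $v$ be a highest weight vector of weight $2k-1$ for the
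triple. Then $\nabla^i v$ equals $f^i v$ modulo vectors of higher weight. For
$i < k$, these vectors are independent and involve only positive weights, so
they span an isotropic subspace.

Conversely, suppose that $m = k+1$ is attained for the test connection of
$\calO_G$. Let $P$ be the stabilizer of a constant isotropic flag
$V_1 \subset \dots \subset V_{k+1}$ with $\dim V_i = i$. By Witt's theorem, the
test connection is equivalent to an element of
\[
H = \{X \in \gothg: X V_i \subseteq V_{i+1} \mbox{ for } i = 1, \dots, k\}.
\]
By Proposition~\ref{P:descent}, we may assume that $e$ and $h$ preserve $V_1$
and that $f \in H$. Then $V_1$ is spanned by a highest weight vector $v$. As the
parts are distinct, $v$ lies in a single irreducible summand, of dimension $2l$
for some $l \leq k$, and this summand is nondegenerate. So $f^{l-1} v$ and
$f^l v$ pair nontrivially. Both lie in the isotropic space $V_{k+1}$, a
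contradiction.

Self-adjoint scalar operators of order $2n$ give rise to $\Sp_{2n}$-opers
\cite{beilinson-drinfeld}. The case $k=2$ thus yields a symplectic differential
module of rank $6$ which, with its symplectic form, does not come from a
self-adjoint scalar operator over any algebraic extension.
\end{example}

\subsection{Opers without field extension}

In types $B_2$ and $B_3$, the algebraic extension in Theorem~\ref{T:closed}
cannot be avoided.

\begin{lemma} \label{L:anisotropic}
Let $n \in \{2,3\}$, and let $k = \CC\langle b,c \rangle$ be the differential
field generated by two differential indeterminates. There exist a nondegenerate
quadratic form $q$ of Witt index $n$ on $k^{2n+1}$ and a $q$-skew endomorphism
$A_0$ such that the equations
\[
q(A_0^i v) = 0 \qquad (i = 0, \dots, n-1)
\]
have no nonzero solution $v \in k^{2n+1}$.
\end{lemma}
\begin{proof}
Let $\nu$ be the norm form of $k(\sqrt{b})/k$, and put
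$(c_1,c_2,c_3) = (c,-c,-1)$. On $k(\sqrt{b})^n \oplus k$, define
\begin{align*}
q(v_1,\dots,v_n,z) &= \sum_{j=1}^n c_j \nu(v_j) + z^2, \\
A_0(v_1,\dots,v_n,z) &= \sqrt{b}\,(v_1, 2v_2, \dots, n v_n, 0).
\end{align*}
Then $A_0$ is skew. The form $c\nu \perp -c\nu$ is hyperbolic and
$-\nu(v_3) + z^2$ is isotropic, so $q$ has Witt index $n$.

The equations say that $\sum_j j^{2i} c_j \nu(v_j)$ equals $-z^2$ for $i = 0$
and vanishes for $0 < i < n$. Solving this Vandermonde system gives
\[
c_j \nu(v_j) = - z^2 \prod_{l \neq j} \frac{l^2}{l^2 - j^2}
\qquad (j = 1, \dots, n).
\]
View $k$ as a field of rational functions in $c$ over the field generated by
the other variables, and use the $c$-adic valuation. Since $b$ is not a square
in the residue field, nonzero values of $\nu$ have even valuation. The equation
for $j=1$ therefore forces $z = 0$. Then every $\nu(v_j)$ vanishes, so $v = 0$.
\end{proof}

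\begin{theorem} \label{T:rational}
Every connection over every differential field $K$ is equivalent over $K$ to an
oper if and only if every simple factor of $\gothg$ has type $A$.
\end{theorem}
\begin{proof}
Suppose all factors have type $A$. In the standard representation of each
factor, the classical cyclic vector theorem gives a full flag over $K$ such
that $\nabla$ induces isomorphisms between consecutive graded pieces. Since
$G(K)$ acts transitively on $(G/B)(K)$, a gauge transformation makes these
flags standard. The resulting connection is an oper.

For the converse, Theorem~\ref{T:closed} lets us assume that some factor has
type $B_n$ with $n \in \{2,3\}$. Projecting to the adjoint group of that factor,
it suffices to give a counterexample for $G = \SO_{2n+1}$. Take $k, q, A_0$ as
in Lemma~\ref{L:anisotropic}. After scaling $q$ and changing basis over $k$, we
may assume that $q$ is the standard split form. Put $K = k(t)$ with $t' = t$,
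and $\nabla = \del + t A_0$.

Suppose that $tA_0$ is equivalent over $K$ to an oper. There is then a line in
$K^{2n+1}$, every vector $v$ of which satisfies $q(\nabla^i v) = 0$ for
$i = 0, \dots, n-1$. Scale $v$ to be integral at $t = \infty$, with nonzero
reduction $\overline{v} \in k^{2n+1}$. The derivation does not increase the
order of a pole at $t = \infty$, so $t^{-i} \nabla^i v$ is integral with
reduction $A_0^i \overline{v}$. Thus $q(A_0^i \overline{v}) = 0$ for
$i = 0, \dots, n-1$, contrary to Lemma~\ref{L:anisotropic}.
\end{proof}

\subsection{Further questions}

The embedding in Lemma~\ref{L:embed} requires infinitely many independent
derivatives of $x$. By contrast, condition (b) of Theorem~\ref{T:closed} holds
for every $G$ if one considers only algebraic closures of function fields of
complex curves \cite{arinkin}.

\begin{question}
Is there an algebraically closed differential field of finite transcendence
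degree over $\CC$, with field of constants $\CC$, over which some connection
is not equivalent to a possibly degenerate oper?
\end{question}

Theorem~\ref{T:main} decides whether $S_\calO$ is a normal form for all orbits
$\calO$ at least as long as $\calO_G$. It makes no assertion about shorter
orbits.

\begin{question}
Is the generic connection equivalent over $\overline{E}$ to an element of
$S_\calO$ exactly when $\calO$ lies in the closure of $\calO_G$?
\end{question}

Finally, our proof gives no explicit value for the degree $d$ in
Theorem~\ref{T:main}(a). It would be interesting to find the least such value
in the exceptional types.

\end{document}
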